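\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\begin{document}
\title{\textbf{Zeta functions and monodromy for hypersurfaces that are general for a line-free ideal}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize\noindent\emph{\textbf{Abstract.---} We study the general element $f$ of an
$\fm$-primary ideal in any number of variables, assuming that the blow-up of the ideal is
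smooth and that its exceptional divisor has normal crossings and contains no line. We first
compute an integral of $f^s$ over a small real cell, and then bound the candidate poles of the
zeta functions of $f$. From this we deduce the strong monodromy conjecture and the holomorphy
conjecture for $f$. For a set of density one among the complete ideals on any given log
resolution, we also bound the orders of the poles by the multiplicities of the roots of the
Bernstein polynomial.}}

\tableofcontents

\section{Introduction}

The $p$-adic, topological and motivic zeta functions of a polynomial $f$ can all be written
down from an embedded resolution. Each component of the resolution, with numerical data
$(\nu_i,N_i)$, provides a candidate pole $-\nu_i/N_i$. Two conjectures compare the actual poles
with the Bernstein polynomial $b_f$ and with the monodromy of $f$.

\medskip\noindent\textbf{Strong monodromy conjecture.} (\cite{Ig}, \cite{DL1}, \cite{DL2})
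The real part of a pole of any of these zeta functions is a root of $b_f$. In the version with
multiplicities, the order of the pole is moreover at most the multiplicity of the root.

\medskip\noindent\textbf{Holomorphy conjecture.} (\cite{De})
If no eigenvalue of monodromy of $f$ has order divisible by $d$, then the zeta functions
twisted by a character of order $d$ have no poles.

\medskip\noindent
The first statement implies the monodromy conjecture, which asks only that $e^{2\pi i s_0}$ be
an eigenvalue of monodromy when $s_0$ is the real part of a pole.

For plane curves the conjectures are theorems of Loeser \cite{Lo1} and Veys \cite{Ve}. For
nondegenerate polynomials there are results in \cite{Lo2}, \cite{LVP}, \cite{BV}, \cite{ELT},
\cite{LPS} and \cite{CIL}. Davis and Yang proved the strong monodromy conjecture for hyperplane
arrangements \cite{DY}. For arbitrary $f$ in $n$ variables, Esterov showed that poles of order
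at least $n-1$ are roots \cite{Es}. Budur, Shi and Zuo showed that every boundary divisor of
the log canonical model gives a root, which then lies in $[-1,0)$ \cite{BSZ}.

Lemahieu and Veys \cite{LV} took their singularities from the theory of complete ideals. They
proved the monodromy and holomorphy conjectures for the topological zeta function of a general
element of the ideal of a toric idealistic cluster in $\C^3$. We also work with general
elements of ideals. However, the dimension is arbitrary, no torus acts, and the resolution need
not consist of point blow-ups.

Let $\fm$ be the ideal of the origin in $\C^n$, $n\geq 2$. We call an $\fm$-primary ideal $I$
\emph{line-free} if its blow-up $Y$ is smooth, the exceptional locus has simple normal
crossings, and $I\OO_Y$ has degree at least $2$ on every exceptional curve.

\medskip\noindent\textbf{Theorem A.} \emph{Let $f$ be a general element of a line-free ideal.
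Then every candidate pole given by $Y$ is a root of $b_f$. So the strong monodromy conjecture
holds for the motivic, topological and $p$-adic zeta functions of $f$. Moreover, if $f$ is not
a Morse singularity, then every $N_i$ is the order of an eigenvalue of monodromy, and so the
holomorphy conjecture holds for $f$.}

\medskip\noindent
No prime is excluded in the $p$-adic statements, and the test function is arbitrary. For the
multiplicities we use a slightly stronger positivity condition, called $2$-ampleness
(Definition \ref{def:ample}).

\medskip\noindent\textbf{Theorem B.} \emph{Let $f$ be a general element of a $2$-ample ideal.
Then the strong monodromy conjecture holds for $f$ with multiplicities. In particular
$b_f(s)Z_{top,f}(s)$ is a polynomial.}

\medskip\noindent
On every log resolution over the origin, the $2$-ample ideals have density one among the
complete ideals (Proposition \ref{prop:density}). Part of the argument needs no assumption on
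the blow-up.

\medskip\noindent\textbf{Theorem C.} \emph{Let $\fa$ be any $\fm$-primary ideal and let $f$ be
a general element of $\fa^k$, $k\geq 2$. If a Rees valuation of $\fa$ has numerical data
$(\nu,N)$ with respect to $f$, then $-\nu/N$ is a root of $b_f$, and every $N$-th root of unity
other than $\pm1$ is an eigenvalue of monodromy.}

\medskip
These results fall short of the general conjectures. In our class no candidate pole has to
cancel, so the cancellation problem is left untouched. For the same reason our class does not
contain all the surfaces of \cite{LV}, where lines do occur.

The closest earlier result is \cite[Theorem 1.3]{BSZ}. It gives the first assertion of Theorem
A when $Y$ is the log canonical model of $f$, which is the case for high powers of an ideal with
normal crossings blow-up. It does not give multiplicities or holomorphy, and it does not reach
roots smaller than $-1$, such as those in Example \ref{ex}.

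The usual way to obtain a root, going back to \cite{Lo1}, is to prove that a residue form on an
exceptional divisor is not exact. This is a global problem on the divisor, and it is sensitive
to the numerical data of the neighbouring components. We work instead near one general point of
a stratum. We move $f$ inside the ideal until its strict transform is almost tangent to the
stratum. A small real cell bounded by the zero set of $f$ then appears, and the integral of
$f^s$ over it is close to a quotient of Gamma functions. The cell is the vanishing cell of Pham
\cite{Ph}. Passing from poles of integrals to roots is Bernstein's argument \cite{Be}. Finding
generic roots from well chosen members of a family is an idea from the work on Yano's conjecture
\cite{ACLM}, \cite{Bl}.

Sections 2 and 3 contain the definitions. In Section 4 we compute the integral, and in Section 5
we construct the tangent members. The Gamma quotient has a denominator that could remove the
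pole we want, and the bounds of Section 6 exclude this. Sections 7, 8 and 9 complete the proofs.

\section{Ideals and their general elements}

\noindent\textbf{\emph{2.1. Resolutions.}}--- Let $t_1,\dots,t_n$ be the coordinates on $\C^n$
and $dt=dt_1\wedge\dots\wedge dt_n$. Let $I\subset\C[t]$ be $\fm$-primary, and let $V_D$ be the
space of polynomials in $I$ of degree at most $D$. We say that a \emph{general element} of $I$
has a property if, for every large $D$, the property holds on a dense Zariski open subset of
$V_D$.

A \emph{log resolution} of $I$ is a projective morphism $\pi:Y\to\C^n$ from a smooth variety,
which is an isomorphism outside the origin, such that $\pi^{-1}(0)=E_1\cup\dots\cup E_l$ is a
simple normal crossings divisor and
\[ L:=I\OO_Y=\OO_Y\Big(-\sum_{i=1}^l N_iE_i\Big). \]
We write $\nu_i-1$ for the order of $\pi^*dt$ along $E_i$. By Bertini's theorem a general
$f\in I$ defines a hypersurface that is smooth outside the origin, and
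$\operatorname{div}(f\circ\pi)=E_0+\sum N_iE_i$ has simple normal crossings. Here $E_0$ is the
strict transform, and we put $(\nu_0,N_0)=(1,1)$. We often omit $\pi$ when we view a polynomial
as a function on $Y$.

A \emph{stratum} is a connected component $Z$ of an intersection of $r\geq1$ exceptional
components. We always write $m=n-r$ for its dimension, and $Z^\circ$ for the set of points of
$Z$ that lie on no other exceptional component. We say that $Z$ has \emph{ratio} $\alpha$ if
$\nu_i/N_i=\alpha$ for all $r$ components containing it.

\medskip\noindent\textbf{\emph{2.2. Positivity.}}--- Suppose that the blow-up $Y$ of $I$ is a
log resolution. A system of generators of $I$ embeds $\pi^{-1}(0)$ in a projective space, with
hyperplane bundle $L$. Thus $I$ is line-free exactly when the image contains no line. A bar over
an ideal denotes its integral closure.

\begin{definition}\label{def:ample}
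Let $\fa$ be $\fm$-primary. We say that $I$ is \emph{divisible by $\fa^2$} if
$\fa^2\fb\subset I\subset\overline{\fa^2\fb}$ for an ideal $\fb$ that is $\fm$-primary or
trivial. We call $I$ \emph{$2$-ample} if one can choose $\fa$ and $\fb$ such that the blow-up
$Y$ of $\fa$ is a log resolution and $\fb\OO_Y$ is invertible.
\end{definition}

A $2$-ample ideal is line-free, with blow-up $Y$. Indeed $L=\fa^2\fb\OO_Y$, because $Y$ is
normal. Generators of $\fa^2\fb$ already embed $Y$ in a projective space over $\C^n$, so
generators of $I$ do too. Finally $L$ has degree at least $2$ on each exceptional curve.

\medskip\noindent\textbf{\emph{2.3. Density.}}--- Fix any log resolution $\pi:Y\to\C^n$. Let
$\mathcal N$ be the cone of real exceptional divisors $A$ such that $-A$ is nef over $\C^n$.
Every complete $\fm$-primary ideal that becomes invertible on $Y$ has the form
$I_A=\pi_*\OO_Y(-A)$ for a lattice point $A$ of $\mathcal N$. When $\pi$ is a composition of
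point blow-ups, these are the ideals of the idealistic clusters of \cite{CGL}.

\begin{proposition}\label{prop:density}
There is a lattice point $A_1\in\mathcal N$ such that $I_A$ is $2$-ample, with blow-up $Y$, for
every lattice point $A$ of $A_1+\mathcal N$. These $A$ have density one among the lattice points
of $\mathcal N$.
\end{proposition}

\begin{proof}
Choose an exceptional divisor $A_0$ such that $-A_0$ is very ample over $\C^n$. The blow-up of
$\fa=I_{A_0}$ is $Y$. For a lattice point $P\in\mathcal N$ put
$B=(n+1)A_0+P-\sum(\nu_i-1)E_i$. Then
\[ \OO_Y(-B)=\omega_Y\otimes\OO_Y(-A_0)^{\otimes(n+1)}\otimes\OO_Y(-P). \]
This bundle is globally generated, by relative Kodaira vanishing and Castelnuovo--Mumford
regularity \cite[Section 1.8]{La}. Hence $\fb=I_B$ satisfies $\fb\OO_Y=\OO_Y(-B)$, and
$I_{2A_0+B}=\overline{\fa^2\fb}$. We take $A_1=(n+3)A_0-\sum(\nu_i-1)E_i$. The last assertion
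holds because $\mathcal N$ is a convex cone with nonempty interior.
\end{proof}

\begin{example}\label{ex}
Let $\Gamma\subset\PP^{n-1}$ be any smooth variety of codimension $c\geq1$, cut out as a scheme
by forms of degree $e$. Take integers $\mu\geq2$ and $a\geq e\mu+2$. Let $I$ consist of the
polynomials $f_a+f_{a+1}+\cdots$ in which the form $f_{a+j}$ vanishes to order at least $\mu-j$
along $\Gamma$.

Let $Y$ be obtained by blowing up the origin and then $\Gamma$. The same recipe with
$(a,\mu)$ replaced by $(e+1,1)$ gives an ideal $\fa$ with blow-up $Y$. With $(a-2e-2,\mu-2)$ it
gives an ideal $\fb$ that is invertible on $Y$. So $I=\overline{\fa^2\fb}$ is $2$-ample.

The numerical data are $(n,a)$ and $(n+c,a+\mu)$. By Theorem B, for general $f\in I$,
\[ \Big(s+\frac na\Big)\Big(s+\frac{n+c}{a+\mu}\Big)\quad\text{divides}\quad b_f(s). \]
For $n>a+\mu$ both roots are smaller than $-1$.
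\end{example}

\section{Conjectures}

\noindent\textbf{\emph{3.1. Bernstein polynomial and monodromy.}}--- The Bernstein polynomial
$b_f$ is the monic polynomial of least degree for which there is a differential operator $P$,
with coefficients in $\C[t,s]$, such that
\begin{equation}\label{eq:b}
 b_f(s)f^s=Pf^{s+1}.
\end{equation}
It always vanishes at $-1$. Our hypersurfaces are smooth outside the origin, so $b_f$ is also
the local Bernstein polynomial at the origin. We use two known facts.
\begin{enumerate}
\item If $b_f(s_0)=0$, then $e^{2\pi i s_0}$ is an eigenvalue of the monodromy on the cohomology
of the Milnor fibre of $f$ at the origin \cite{Ma}.
\item Among the polynomials of bounded degree only finitely many Bernstein polynomials occur
\cite{Ly}, each of them on a constructible set \cite{Le}. So $b_f$ is constant on a dense
Zariski open subset of $V_D$. To find a factor of this generic polynomial, it suffices to show
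that it divides $b_f$ for all $f$ in some nonempty Euclidean open subset of $V_D$.
\end{enumerate}

\noindent\textbf{\emph{3.2. Zeta functions.}}--- For $J\subset\{0,\dots,l\}$ let $E_J^\circ$ be
the set of points that lie on $E_j$ exactly when $j\in J$. For $d\geq1$ the local topological
zeta functions of \cite{DL1} are
\[ Z^{(d)}_{top,f}(s)=\sum_{\substack{J\subset\{0,\dots,l\}\\ d\mid N_j\text{ for }j\in J}}
\chi\big(E_J^\circ\cap\pi^{-1}(0)\big)\prod_{j\in J}\frac1{N_js+\nu_j},
\qquad Z_{top,f}=Z^{(1)}_{top,f}. \]
The motivic zeta function is given by a sum of the same shape, in which $N_js+\nu_j$ is replaced
by $1-\mathbb L^{-\nu_j}T^{N_j}$ \cite{DL2}. The \emph{order} of a candidate pole $-\alpha$ is
the largest number of components $E_j$, $0\leq j\leq l$, with $\nu_j/N_j=\alpha$ that pass
through one point.

Let $K$ be a $p$-adic field containing a field of definition of $f$, of $\pi$ and of all the
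$E_j$. Let $\Phi$ be a Schwartz--Bruhat function on $K^n$, and $\varkappa$ a character of order
$d$ of $\OO_K^\times$. Igusa's zeta function is
\[ Z_\Phi(s,\varkappa)=\int_{K^n}\Phi(t)\,\varkappa(\operatorname{ac}f(t))\,|f(t)|^s\,|dt|. \]
The real part of each of its poles is a candidate pole $-\nu_j/N_j$ with $d\mid N_j$. The order
of the pole is at most the order of this candidate \cite[Section 8.2]{Ig}.

\medskip\noindent\textbf{\emph{3.3. What has to be shown.}}--- For all these zeta functions,
the strong monodromy conjecture follows if every candidate pole is a root of $b_f$. The version
with multiplicities follows if the multiplicity of that root is at least the order of the
candidate. The holomorphy conjecture follows if every $N_j$ is the order of an eigenvalue.

\section{Computation of an integral over a vanishing cell}

In this section $I$ is any $\fm$-primary ideal and $\pi$ is any log resolution of it. Let $Z$ be
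a stratum, and renumber the components so that $Z\subset E_1\cap\dots\cap E_r$.

\begin{definition}
A \emph{tangency} at $p\in Z^\circ$ consists of polynomials $f_0,f_1\in I$, positive integers
$e_1,\dots,e_r$, and holomorphic coordinates $(x_1,\dots,x_r,z_1,\dots,z_m)$ centred at $p$,
such that $E_i=\{x_i=0\}$, the polynomial $f_1$ generates $L$ at $p$, and
\[ f_0/f_1=q(x,z):=x_1^{e_1}+\dots+x_r^{e_r}+z_1^2+\dots+z_m^2 . \]
\end{definition}

The cell belonging to $q$ is the compact set
\[ C=\{(x,z)\in\R^r\times\R^m \mid x_1\geq0,\dots,x_r\geq0,\ q(x,z)\leq1\}. \]
By the weighted Euler identity, the hypersurface $q=1$ is transversal to all intersections of
the hyperplanes $x_i=0$. So $C$ is a manifold with corners.

Let $\mu\in\Z_{>0}^r$. Let $u$ and $w$ be holomorphic on a fixed complex neighbourhood of $C$,
with $|u-1|<1$. For $\operatorname{Re}s>0$ we put
\[ S_\mu(s;u,w)=\int_C\ \prod_{i=1}^r x_i^{N_is+\mu_i-1}\,(1-q)^s\,u^s\,w\ dx\,dz . \]

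\begin{lemma}\label{lem:S}
The function $S_\mu(s;u,w)$ extends meromorphically to $\C$, and the following hold.
\begin{enumerate}
\item The order of its pole at $s_0$ is at most the number of nonpositive integers in the list
$s_0+1,\ N_1s_0+\mu_1,\ \dots,\ N_rs_0+\mu_r$.
\item Its Laurent coefficients are continuous in $(u,w)$ for uniform convergence.
\item $S_\mu(s;1,1)$ is a positive constant times
\[ G_\mu(s)=\frac{\Gamma(s+1)\,\prod_{i=1}^r\Gamma\big((N_is+\mu_i)/e_i\big)}
{\Gamma\big(s+1+\frac m2+\sum_{i=1}^r(N_is+\mu_i)/e_i\big)} . \]
\end{enumerate}
\end{lemma}

\begin{proof}
Take a partition of unity subordinate to charts in which those of the functions
$x_1,\dots,x_r,1-q$ that vanish are among the coordinates. In such a coordinate $y$, apply
repeatedly the identity
\[ \int_0^\infty y^{\lambda-1}\varphi\,dy=-\frac1\lambda\int_0^\infty y^{\lambda}\varphi'\,dy . \]
This gives the continuation and (1). The resulting integrals converge and involve only finitely
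many derivatives of $u^sw$. By Cauchy's estimates they depend continuously on $(u,w)$, uniformly
for $s$ on a small circle around $s_0$. This gives (2). For (3), substitute $y_i=x_i^{e_i}$ and,
if $m>0$, also $y_0=\sum z_j^2$. The result is Dirichlet's integral over a simplex.
\end{proof}

\begin{proposition}\label{prop:key}
Suppose that there is a tangency at $p\in Z^\circ$. Let $g$ be a polynomial that equals a unit
times $\prod x_i^{v_i}$ near $p$, and put $\mu_i=\nu_i+v_i$. Suppose that $G_\mu$ has a pole of
order $\rho\geq1$ at $s_0$. Then the following hold for a general element $f$ of $I$.
\begin{enumerate}
\item The number $e^{2\pi is_0}$ is an eigenvalue of monodromy of $f$.
\item Assume that $N_i(s_0+1)+\nu_i>0$ for $1\leq i\leq r$. Then $b_f$ vanishes at $s_0$ to
order at least $\rho-1$ if $s_0\in\{-2,-3,\dots\}$, and to order at least $\rho$ otherwise.
\end{enumerate}
\end{proposition}

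\begin{proof}
Take $D$ so large that $f_0,f_1\in V_D$. Fix a small closed coordinate polydisc $U$ around $p$
on which $f_1$ generates $L$. For $\varepsilon>0$ and $f\in V_D$ we can write
\[ f=f_1\cdot(\varepsilon-q+\delta), \]
with $\delta$ holomorphic near $U$. The $f$ for which $\sup_U|\delta|<\varepsilon^2$ form an
open subset $B_\varepsilon$ of $V_D$. It is not empty, as it contains $\varepsilon f_1-f_0$. By
Subsection 3.1 it suffices to find the required roots of $b_f$ for all $f\in B_\varepsilon$,
for one small $\varepsilon$.

\smallskip\emph{Step 1: placing the cell.} For $\operatorname{Re}\tau>0$ put
$\tau\cdot(x,z)=(\tau^{1/e_i}x_i,\ \tau^{1/2}z_j)$, so that $q(\tau\cdot y)=\tau q(y)$. Let
$\Omega$ be a bounded complex neighbourhood of $C$. If $\varepsilon$ is small, then
$(\varepsilon\theta)\cdot y\in U$ for all $y\in\Omega$ and $|\theta-1|\leq\frac12$. By Rouch\'e's
theorem the equation
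\[ \theta=1+\varepsilon^{-1}\delta\big((\varepsilon\theta)\cdot y\big) \]
has exactly one solution $\theta(y)$ in this disc. It is holomorphic in $y$ and satisfies
$|\theta-1|<\varepsilon$. Define $\Psi:\Omega\to U$ by $\Psi(y)=(\varepsilon\theta(y))\cdot y$.
Then
\[ (\varepsilon-q+\delta)\circ\Psi=\varepsilon\theta\,(1-q). \]
On $U$ the function $f_1$ is a unit times $\prod x_i^{N_i}$, and $\pi^*(g\,dt)$ is a unit times
$\prod x_i^{\mu_i-1}dx\wedge dz$. Therefore
\begin{equation}\label{eq:pull}
 f\circ\Psi=c\,u\,(1-q)\prod x_i^{N_i},\qquad
 (\pi\Psi)^*(g\,dt)=c'\,w\prod x_i^{\mu_i-1}\,dx\wedge dz ,
\end{equation}
with nonzero constants $c$ and $c'$. We can choose these constants so that $u$ and $w$ tend to
$1$ as $\varepsilon\to0$. This convergence is uniform on a smaller neighbourhood of $C$, and
uniform in $f\in B_\varepsilon$. For $w$ it uses Cauchy's estimates for the derivatives of
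$\theta$.

For any polynomial $h$ we now put
\[ J_h(s)=\int_C(\pi\Psi)^*(f^s\,h\,dt), \]
where the branch of $f^s$ is given by \eqref{eq:pull} and a choice of $\log c$. Then
$J_g(s)=c'c^sS_\mu(s;u,w)$. By Lemma \ref{lem:S}(2) and (3), the function $J_g$ has a pole of
order at least $\rho$ at $s_0$ once $\varepsilon$ is small enough. For arbitrary $h$ we have
$J_h(s)=c^sS_\nu(s;u,w_h)$ for some holomorphic $w_h$, where $\nu=(\nu_1,\dots,\nu_r)$.

\smallskip\emph{Step 2: the functional equation.} Let $P^*$ be the formal adjoint of the
operator in \eqref{eq:b}, and write $P^*h=\sum_a s^ah_a$ with $h_a\in\C[t]$. The form
\[ \big(h\,Pf^{s+1}-f^{s+1}P^*h\big)\,dt \]
is the differential of $f^{s-M}\eta$, for an integer $M$ and an $(n-1)$-form $\eta$ with
coefficients in $\C[t,s]$. By \eqref{eq:pull}, the function $f\circ\Psi$ vanishes on the whole
boundary of $C$. So for $\operatorname{Re}s\gg0$ the pull-back of $f^{s-M}\eta$ is of class
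$C^1$ on $C$ and vanishes on the boundary. Stokes' theorem and analytic continuation give
\begin{equation}\label{eq:fe}
 b_f(s)\,J_h(s)=\sum_a s^aJ_{h_a}(s+1).
\end{equation}

All $J_h$ are holomorphic for $\operatorname{Re}s>0$. If $b_f(s_0+j)\neq0$ for all integers
$j\geq0$, then iterating \eqref{eq:fe} shows that $J_g$ is holomorphic at $s_0$, which is false.
So some $s_0+j$ is a root, and (1) follows.

Under the hypothesis of (2), Lemma \ref{lem:S}(1) shows that every $J_h$ has at most a simple
pole at $s_0+1$. It also shows that there is no pole unless $s_0+2$ is a nonpositive integer.
Comparing the orders of the poles in \eqref{eq:fe}, with $h=g$, gives (2).
\end{proof}

\section{Construction of tangencies}

\begin{lemma}\label{lem:tan1}
Let $I$ be line-free and let $Y$ be its blow-up. Then there is a tangency at a general point of
every stratum.
\end{lemma}

\begin{proof}
Let $Z$ be a stratum, embedded in projective space by generators of $I$. Suppose first that
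$m\geq1$. We recall two classical facts (see \cite{Ka}, \cite{Kl}). The general fibre of the map
from the conormal variety of $Z$ to the dual variety is a linear subspace contained in $Z$. This
map is unramified at a pair $(p,H)$ exactly when $H\cap Z$ has a nondegenerate quadratic
singularity at $p$.

Since $Z$ contains no line, the map is generically finite, and hence generically unramified. Let
$p\in Z^\circ$ be general and let $f_1\in I$ generate $L$ at $p$. We obtain $h\in I$ such that
the restriction of $h/f_1$ to $Z$ vanishes at $p$ and has a nondegenerate critical point there.
If $m=0$ we take $h=0$.

Choose coordinates $(x,z)$ at $p$ with $E_i=\{x_i=0\}$. The quotients $h'/f_1$, with $h'\in I$,
include the constants and the functions $t_a$, and they embed a neighbourhood of $p$. So there
is $h'\in I$ such that $h'/f_1$ vanishes at $p$ and has differential $dx_1+\dots+dx_r$ there.

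Put $f_0=h+\lambda h'$ and $\varphi=f_0/f_1$. For all but finitely many $\lambda\in\C$, every
$\partial\varphi/\partial x_i$ is nonzero at $p$, and $\varphi(0,z)$ has a nondegenerate
critical point at $z=0$. Write $\varphi=\varphi(0,z)+\sum x_i\varphi_i$, where the $\varphi_i$
are units. Replace $x_i$ by $x_i\varphi_i$ and apply the Morse lemma to $\varphi(0,z)$. This
gives a tangency with all $e_i=1$.
\end{proof}

In the next lemma the blow-up of $\fa$ may have arbitrary singularities. Recall that a component
$E$ of a log resolution gives a Rees valuation of $\fa$ if the map from $E$ to the blow-up of
$\fa$ is generically finite.

\begin{lemma}\label{lem:tan2}
Let $I$ be divisible by $\fa^2$, and let $Y$ be a log resolution of $\fa\fb$. If $E\subset Y$
gives a Rees valuation of $\fa$, then there is a tangency at a general point of $E$.
\end{lemma}

\begin{proof}
Let $p\in E$ be general. Choose $g_0\in\fa$ and $b\in\fb$ that generate $\fa\OO_Y$ and
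$\fb\OO_Y$ at $p$. The map from $E$ to the blow-up of $\fa$ is an immersion at $p$. So there are
$g_1,\dots,g_{n-1}\in\fa$ such that the functions $z_j=g_j/g_0$ vanish at $p$ and restrict to
coordinates on $E$. As $p$ is general, we have $t_1=x^e$ near $p$, for a holomorphic local
equation $x$ of $E$ and some $e\geq1$. Now take
\[ f_1=b\,g_0^2,\qquad f_0=b\,(t_1g_0^2+g_1^2+\dots+g_{n-1}^2). \qedhere \]
\end{proof}

\section{Bounds for the candidate poles}

Let $Z$ be a stratum of ratio $\alpha$. At $s=-\alpha$ the denominator of $G_\nu$ equals
$\Gamma(1+\frac m2-\alpha)$. We show that its argument is positive in the cases that we need.

\begin{lemma}\label{lem:b1}
Let $I$ be line-free and let $Y$ be its blow-up. Then $\nu_i/N_i\leq n/2$ for $1\leq i\leq l$.
\end{lemma}

\begin{proof}
Let $Z$ be a stratum with $m\geq1$. By Mori's cone theorem \cite[Theorem 1.24]{KM}, the closed
cone of curves of $Z$ is generated by classes on which $K_Z\geq0$, together with curves $R$ with
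$-K_Z\cdot R\leq m+1\leq n$. Since $L$ is ample and $L\cdot R\geq2$, the class
$K_Z+\frac n2L$ is nef on $Z$.

Put $E=E_1+\dots+E_l$. Let $R$ be any irreducible curve in $E$, and let $Z$ be the smallest
stratum containing it. By adjunction $(K_Y+E)|_Z$ is the sum of $K_Z$ and an effective divisor
that does not contain $R$. Hence $(K_Y+E+\frac n2L)\cdot R\geq0$. So the exceptional divisor
\[ \sum_{i=1}^l\Big(\nu_i-\frac n2N_i\Big)E_i\ \sim_{\mathbb Q}\ K_Y+E+\frac n2L \]
is nef over $\C^n$. By the negativity lemma \cite[Lemma 3.39]{KM}, its coefficients are at most
zero.
\end{proof}

For smaller strata we need a better bound. We use the following theorem of Nicaise and Xu
\cite[Theorem 3.5]{NX}: if the local topological zeta function of a polynomial $F$ in $n$
variables has a pole of order $n$, then this pole is minus the log canonical threshold of $F$.

\begin{lemma}\label{lem:b2}
Let $I$ be divisible by $\fa^2$, and let $Y$ be a log resolution of $\fa\fb$. Let $Z$ be a
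stratum of ratio $\alpha$ whose map to the blow-up of $\fa$ is generically finite. Then
$\alpha\leq(m+1)/2$.
\end{lemma}

\begin{proof}
We may assume that $2\alpha>m$. Let $M_i$ and $M_i'$ be the orders of $\fa$ and $\fb$ along
$E_i$, so that $N_i=2M_i+M_i'$. At a general point $p\in Z^\circ$ choose $g_0,\dots,g_m\in\fa$
and $b\in\fb$ as follows. The polynomials $g_0$ and $b$ generate $\fa\OO_Y$ and $\fb\OO_Y$. The
functions $z_j=g_j/g_0$, $1\leq j\leq m$, vanish at $p$ and restrict to coordinates on $Z$.

Take a positive integer $a$ such that $a\alpha$ is an integer, and put
\[ F=(g_1\cdots g_m)^a\,g_0^{a(2\alpha-m)}\,b^{a\alpha}. \]
Near $p$ the divisor of $F\circ\pi$ has normal crossings and $n$ branches. Along each
$E_i\supset Z$ its multiplicity is
\[ a\big(mM_i+(2\alpha-m)M_i+\alpha M_i'\big)=a\alpha N_i=a\nu_i . \]
Along each of the branches $z_j=0$, which are not exceptional, its multiplicity is $a$. So all
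$n$ branches have ratio $1/a$.

Complete $\pi$ to an embedded resolution of $F$ without changing it near $p$. The coefficient of
$(s+1/a)^{-n}$ in $Z_{top,F}$ is a sum of positive terms, one of which comes from $p$. So $-1/a$
is a pole of order $n$, and the log canonical threshold of $F$ at the origin is $1/a$. On the
other hand $g_0(0)=0$, so this threshold is at most $1/(a(2\alpha-m))$. Hence $2\alpha-m\leq1$.
\end{proof}

\section{The monodromy conjecture}

\begin{proposition}\label{prop:root}
Let $Z$ be a stratum of codimension $r$ and ratio $\alpha\leq(m+1)/2$, and suppose that there is
a tangency at a point of $Z^\circ$. Then $(s+\alpha)^r$ divides $b_f(s)$ for a general $f\in I$.
If $\alpha=1$, then even $(s+1)^{r+1}$ divides $b_f(s)$.
\end{proposition}

\begin{proof}
We apply Proposition \ref{prop:key} with $g=1$ and $s_0=-\alpha$. Each of the $r$ factors
$\Gamma((N_is+\nu_i)/e_i)$ has a simple pole at $s_0$. The factor $\Gamma(s+1)$ has one exactly
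when $\alpha$ is an integer. The denominator is finite, because $1+\frac m2-\alpha\geq\frac12$.
So $\rho=r+1$ if $\alpha$ is an integer, and $\rho=r$ otherwise. Since
$N_i(s_0+1)+\nu_i=N_i>0$, part (2) of Proposition \ref{prop:key} gives both assertions.
\end{proof}

\begin{theorem}\label{thm:roots}
Let $f$ be a general element of $I$.
\begin{enumerate}
\item If $I$ is line-free, then every candidate pole given by its blow-up is a root of $b_f$.
\item If $I$ is divisible by $\fa^2$, then the candidate pole of every Rees valuation of $\fa$
is a root of $b_f$.
\end{enumerate}
\end{theorem}

\begin{proof}
The strict transform gives the root $-1$. To an exceptional component we apply Proposition
\ref{prop:root}, with $r=1$ and $m=n-1$. Its hypotheses hold by Lemmas \ref{lem:tan1} and
\ref{lem:b1} in case (1), and by Lemmas \ref{lem:tan2} and \ref{lem:b2} in case (2).
\end{proof}

This proves the assertions about roots in Theorems A and C.

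\begin{remark}
Lines cannot simply be allowed in Theorem \ref{thm:roots}. For $I=\fm$ the general element is
smooth, and the candidate pole $-n$ is not a root. The same example shows that Theorem C fails
for $k=1$.
\end{remark}

\section{The monodromy conjecture with multiplicities}

\begin{theorem}
Let $f$ be a general element of a $2$-ample ideal. Then the multiplicity of each candidate pole
as a root of $b_f$ is at least its order. In particular $b_f(s)Z^{(d)}_{top,f}(s)$ is a
polynomial for every $d\geq1$.
\end{theorem}

\begin{proof}
Let $-\alpha$ be a candidate pole, and let $r$ be the largest number of exceptional components
of ratio $\alpha$ through one point. The order of the candidate is $r$ if $\alpha\neq1$, and at
most $r+1$ if $\alpha=1$. If $r=0$, then $\alpha=1$ and there is nothing to prove.

Otherwise there is a stratum $Z$ of codimension $r$ and ratio $\alpha$. The ideal is line-free,
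so Lemma \ref{lem:tan1} gives a tangency on $Z$. Since $Y$ is the blow-up of $\fa$, Lemma
\ref{lem:b2} gives $\alpha\leq(m+1)/2$. We conclude by Proposition \ref{prop:root}.
\end{proof}

This proves Theorem B.

\section{The holomorphy conjecture}

We first produce the eigenvalues. The next lemma also completes the proof of Theorem C.

\begin{lemma}\label{lem:eig}
Let $E$ be an exceptional component, with numerical data $(\nu,N)$, such that there is a
tangency at a general point of $E$. Then every $N$-th root of unity $\lambda\neq\pm1$ is an
eigenvalue of monodromy of a general $f\in I$.
\end{lemma}

\begin{proof}
The orders along $E$ of the nonzero polynomials form a monoid that generates the group $\Z$. So
they represent every class modulo $N$. Choose a polynomial $g$ whose order $v$ along $E$
satisfies $e^{2\pi is_0}=\lambda$, where $s_0=-(\nu+v)/N$. Take a tangency at a point of $E$
outside the strict transform of $\{g=0\}$.

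Since $\lambda\neq\pm1$, the number $2s_0$ is not an integer. So $\Gamma(s_0+1)$ and
$\Gamma(s_0+1+\frac{n-1}2)$ are finite, and $G_{\nu+v}$ has a simple pole at $s_0$. Now apply
Proposition \ref{prop:key}(1).
\end{proof}

\begin{lemma}\label{lem:N}
If $I$ is line-free and $\overline I\neq\fm^2$, then $N_i\geq3$ for $1\leq i\leq l$.
\end{lemma}

\begin{proof}
Suppose that $N_i\leq2$. A divisor over the origin has $\nu\geq n$, with equality only for the
exceptional divisor of the blow-up of the origin. By Lemma \ref{lem:b1}, the component $E_i$
gives this valuation, and $N_i=2$. So $I\subset\fm^2$, and the quadratic parts of generators of
$I$ define a birational map from $\PP^{n-1}$ onto the embedded variety $E_i$.

If these quadrics had a common zero, then a general line through it would be mapped onto a line
in $E_i$. So they have no common zero, and therefore $\overline I=\fm^2$.
\end{proof}

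\begin{theorem}
Let $f$ be a general element of a line-free ideal, and suppose that $d$ does not divide the
order of any eigenvalue of monodromy of $f$. Then $Z^{(d)}_{top,f}=0$. If $f$ is not a Morse
singularity, then $d$ divides no $N_j$, and $Z_\Phi(s,\varkappa)$ is holomorphic on $\C$ for
every $K$ as in Subsection 3.2, every $\Phi$ and every $\varkappa$ of order $d$.
\end{theorem}

\begin{proof}
Suppose first that $\overline I\neq\fm^2$. By Lemmas \ref{lem:tan1}, \ref{lem:eig} and
\ref{lem:N}, the number $e^{2\pi i/N_j}$ is an eigenvalue for $1\leq j\leq l$. It is one for
$j=0$ as well, since $1$ is an eigenvalue on $H^0$. So $d$ divides no $N_j$, and the assertions
follow from Subsection 3.2.

If $\overline I=\fm^2$, then $f$ is a Morse singularity and the only exceptional component has
data $(n,2)$. Only $d=2$ needs attention. If $n$ is odd, then $-1$ is an eigenvalue. If $n$ is
even, then the complement of a smooth quadric in $\PP^{n-1}$ has Euler characteristic zero, so
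$Z^{(2)}_{top,f}=0$.
\end{proof}

This completes the proof of Theorem A.

\begin{remark}
The conclusions about eigenvalues hold for every $f\in I$ such that
$\operatorname{div}(f\circ\pi)-\sum_{i=1}^l N_iE_i$ is smooth and transversal to all strata near
$\pi^{-1}(0)$. Indeed, all such $f$ give the same numbers $\chi(E_i^\circ)$, and hence the same
eigenvalues by A'Campo's formula \cite{AC}. So when $I$ is line-free, the monodromy conjecture
in its eigenvalue form and the last theorem hold for all of them.
\end{remark}

{\footnotesize
\begin{thebibliography}{ACLM}
\bibitem[AC]{AC} N. A'Campo, La fonction z\^eta d'une monodromie, Comment. Math. Helv. 50 (1975).
\bibitem[ACLM]{ACLM} E. Artal Bartolo, P. Cassou-Nogu\`es, I. Luengo, A. Melle-Hern\'andez,
Yano's conjecture for two-Puiseux-pair irreducible plane curve singularities, Publ. RIMS 53 (2017).
\bibitem[Be]{Be} I. N. Bernstein, The analytic continuation of generalized functions with
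respect to a parameter, Funct. Anal. Appl. 6 (1972).
\bibitem[Bl]{Bl} G. Blanco, Yano's conjecture, Invent. Math. 226 (2021).
\bibitem[BV]{BV} B. Bories, W. Veys, Igusa's $p$-adic local zeta function and the monodromy
conjecture for non-degenerate surface singularities, Mem. Amer. Math. Soc. 242 (2016).
\bibitem[BSZ]{BSZ} N. Budur, Q. Shi, H. Zuo, The monodromy conjecture for remarkable poles,
arXiv:2611.30999.
\bibitem[CGL]{CGL} A. Campillo, G. Gonzalez-Sprinberg, M. Lejeune-Jalabert, Clusters of
infinitely near points, Math. Ann. 306 (1996).
\bibitem[CIL]{CIL} W. Castryck, D. Ibadula, A. Lemahieu, The holomorphy conjecture for
nondegenerate surface singularities, arXiv:1508.00231.
\bibitem[DY]{DY} D. Davis, R. Yang, Multivariate V-filtrations and the Strong Monodromy
Conjecture for hyperplane arrangements, arXiv:2605.25314.
\bibitem[De]{De} J. Denef, Report on Igusa's local zeta function, S\'eminaire Bourbaki 741,
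Ast\'erisque 201--203 (1991).
\bibitem[DL1]{DL1} J. Denef, F. Loeser, Caract\'eristiques d'Euler--Poincar\'e, fonctions z\^eta
locales et modifications analytiques, J. Amer. Math. Soc. 5 (1992).
\bibitem[DL2]{DL2} J. Denef, F. Loeser, Motivic Igusa zeta functions, J. Algebraic Geom. 7 (1998).
\bibitem[Es]{Es} A. Esterov, The monodromy conjecture for high order poles, and norms of residue
antiderivatives, arXiv:2610.22111.
\bibitem[ELT]{ELT} A. Esterov, A. Lemahieu, K. Takeuchi, On the monodromy conjecture for
non-degenerate hypersurfaces, J. Eur. Math. Soc. 24 (2022).
\bibitem[Ig]{Ig} J. Igusa, An introduction to the theory of local zeta functions, AMS/IP Studies
in Advanced Mathematics 14, 2000.
\bibitem[Ka]{Ka} N. Katz, Pinceaux de Lefschetz: th\'eor\`eme d'existence, SGA 7 II, Expos\'e
XVII, Lecture Notes in Math. 340, 1973.
\bibitem[Kl]{Kl} S. Kleiman, Tangency and duality, Proceedings of the 1984 Vancouver Conference
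in Algebraic Geometry, CMS Conf. Proc. 6, 1986.
\bibitem[KM]{KM} J. Koll\'ar, S. Mori, Birational geometry of algebraic varieties, Cambridge
University Press, 1998.
\bibitem[LPS]{LPS} M. Larson, S. Payne, A. Stapledon, The local motivic monodromy conjecture for
simplicial nondegenerate singularities, preprint, 2022.
\bibitem[La]{La} R. Lazarsfeld, Positivity in algebraic geometry I, Springer, 2004.
\bibitem[LVP]{LVP} A. Lemahieu, L. Van Proeyen, Monodromy conjecture for nondegenerate surface
singularities, Trans. Amer. Math. Soc. 363 (2011).
\bibitem[LV]{LV} A. Lemahieu, W. Veys, Zeta functions and monodromy for surfaces that are
general for a toric idealistic cluster, arXiv:0802.2730.
\bibitem[Le]{Le} A. Leykin, Constructibility of the set of polynomials with a fixed
Bernstein--Sato polynomial: an algorithmic approach, J. Symbolic Comput. 32 (2001).
\bibitem[Lo1]{Lo1} F. Loeser, Fonctions d'Igusa $p$-adiques et polyn\^omes de Bernstein, Amer.
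J. Math. 110 (1988).
\bibitem[Lo2]{Lo2} F. Loeser, Fonctions d'Igusa $p$-adiques, polyn\^omes de Bernstein, et
poly\`edres de Newton, J. Reine Angew. Math. 412 (1990).
\bibitem[Ly]{Ly} G. Lyubeznik, On Bernstein--Sato polynomials, Proc. Amer. Math. Soc. 125 (1997).
\bibitem[Ma]{Ma} B. Malgrange, Polyn\^omes de Bernstein--Sato et cohomologie \'evanescente,
Ast\'erisque 101--102 (1983).
\bibitem[NX]{NX} J. Nicaise, C. Xu, Poles of maximal order of motivic zeta functions, Duke Math.
J. 165 (2016).
\bibitem[Ph]{Ph} F. Pham, Introduction \`a l'\'etude topologique des singularit\'es de Landau,
Gauthier-Villars, 1967.
\bibitem[Ve]{Ve} W. Veys, Holomorphy of local zeta functions for curves, Math. Ann. 295 (1993).
\end{thebibliography}}
\end{document}
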